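\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\ram}{\operatorname{ram}}
\newcommand{\M}{\operatorname{M}_e}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Separating components of normal bundle strata by semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M(b_\bullet(d^k))$ be the space of nondegenerate immersed rational curves of degree $e$ in $\PP^n$ whose normal bundle is the sum of $\OO(e+d)^k$ and a balanced bundle with summands of larger degree. For $n\geq 3k-1$ and $e$ large, Coskun and Riedl proved that this space has at least $\frac k2+1$ components if $k$ is even, and at least $k$ components if $d=2$. We give one short proof of both theorems. It replaces their dimension counts by the comparison of a lower semicontinuous function with an upper semicontinuous one. In both cases it yields $k$ components under a weaker bound on $e$.
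\end{abstract}

\maketitle

\section{Introduction}

The splitting type of the normal bundle stratifies the space of rational curves in $\PP^n$. The strata are well understood for space curves, but in higher dimension they can have many irreducible components. The purpose of this paper is to give a simple reason for this. The ground field is algebraically closed of characteristic zero.

We use the notation of \cite{CR}. Given integers $2\leq b_1\leq\dots\leq b_{n-1}$ with sum $2e-2$, write $\M(b_\bullet)\subset\Mor_e(\PP^1,\PP^n)$ for the locally closed set of nondegenerate unramified maps $f$ with $N_f\cong\bigoplus\OO(e+b_i)$. For $d\geq2$ and $1\leq k<n-1$, divide with remainder:
$$2e-2-dk=q(n-1-k)+r,\qquad 0\leq r<n-1-k.$$
When $q>d$, the sequence $b_\bullet(d^k)$ consists of $k$ entries $d$, then $n-1-k-r$ entries $q$, and then $r$ entries $q+1$.

Sacchiero \cite{Sacchiero} showed that every $\M(b_\bullet)$ is nonempty. For $n=3$, irreducibility of the strata goes back to Eisenbud and Van de Ven \cite{EV1,EV2} and Ghione and Sacchiero \cite{GS}. The first reducible stratum was found by Alzati and Re \cite{AR}, with $n=8$ and $e=11$. Coskun and Riedl then proved that, for $n\geq 3k-1$, the space $\M(b_\bullet(d^k))$ has
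\begin{enumerate}
\item[(A)] at least $\frac k2+1$ components if $k\geq2$ is even and $e\geq k(d+1)(n+1)$ \cite[Theorem 5.1]{CR};
\item[(B)] at least $k$ components if $d=2$ and $e>2kn-2n-2$ \cite[Theorem 4.12]{CR}.
\end{enumerate}
They prove the two statements separately, by estimating dimensions in an incidence correspondence between curves and their relations. See \cite[\S3]{CLV} for a recent survey. We prove the following.

\begin{theorem*}[Theorem \ref{thm-main}]
Let $d,k\geq2$, $n\geq3k-1$ and
$$e\geq n\bigl(k(d-2)+2\bigr)-k-1.$$
If $n=3k-1$ and $d>2$, assume that $k$ is even. Then $\M(b_\bullet(d^k))$ has at least $k$ irreducible components.
\end{theorem*}

This contains (A), since $k\geq\frac k2+1$ and $k(d-2)+2\leq kd$. For $d=2$ the bound reads $e\geq 2n-k-1$, so it also contains (B) for $k\geq 2$. (For $k=1$, statement (B) only asserts nonemptiness.)

The idea is easiest to see when $d=2$. The summand $\OO(e+2)^k$ corresponds to $k$ quadratic relations among the columns of the Jacobian matrix of $f$. The partial derivatives of these relations are linear syzygies of $f$. Under specialization within the stratum, the rank of these derivatives can only drop, while the number of independent linear syzygies can only grow. So if the two numbers agree at one curve, they are constant near that curve. We exhibit curves at which the common value is $k+1,\dots,2k$, and no component can contain two of them. For $d>2$ we count syzygies of a higher degree and argue in the same way.

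What is new here is this comparison. The examples are built from known ingredients, all of which we reprove. Lemma \ref{lem-dual} is essentially \cite[Lemma 2.1]{CR}, Lemma \ref{lem-cone} is a variant of Sacchiero's construction, and Lemma \ref{lem-monomial} is \cite[Theorem 3.2]{CR} (see also \cite{ART}). The chains of overlapping relations in \S\ref{sec-components} are modeled on those of \cite[\S\S4--5]{CR}. Syzygies, in the form of the restricted tangent bundle, also play a role in the example of \cite{AR}. We do not recover the formulas of \cite{CR} for the dimensions of components.

\subsection*{Organization of the paper} In \S\ref{sec-prelim}, we set up relations and syzygies and show how to add a summand to a normal bundle. In \S\ref{sec-monomial}, we write down the relations of a monomial curve. The theorem is proved in \S\ref{sec-components} and illustrated in \S\ref{sec-examples}.

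\section{Preliminaries}\label{sec-prelim}

\subsection{Relations and syzygies}
Let $S_c$ be the space of forms of degree $c$ in $s,t$, and let $g\in S_c^{m+1}$ with $c\geq1$. A tuple $a\in S_b^{m+1}$ is a \emph{syzygy} of $g$ if $a\cdot g=0$, and a \emph{relation} of $g$ if $a\cdot\partial_sg=a\cdot\partial_tg=0$. We write $\Syz_b(g)$ for the space of syzygies of degree $b$.

\begin{lemma}\label{lem-dual}
A tuple $a$ of positive degree is a relation of $g$ if and only if $\partial_sa$ and $\partial_ta$ are syzygies of $g$.
\end{lemma}
\begin{proof}
By Euler's formula, either condition implies $a\cdot g=0$. Differentiating gives $\partial_sa\cdot g=-a\cdot\partial_sg$ and $\partial_ta\cdot g=-a\cdot\partial_tg$.
\end{proof}

We call $g$ a \emph{nondegenerate map} if its entries are linearly independent and have no common zero. In this case set
$$K_g=\ker\bigl((\partial_sg,\partial_tg):\OO^{m+1}\longrightarrow\OO(c-1)^2\bigr).$$
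This is a subbundle of $\OO^{m+1}$ of rank $m-1$, and $H^0(K_g(b))$ is the space of relations of degree $b$. Let $\ram(g)$ be the number of zeros of the differential of $g$, counted with multiplicity. Locally, Euler's formula lets us replace the two rows of the Jacobian by $g$ and its derivative, so the cokernel has length $\ram(g)$. Hence
\begin{equation}\label{eq-degree}
-\deg K_g=2c-2-\ram(g).
\end{equation}
If $g$ is unramified, the Euler sequences give $K_g\cong N_g^*(c)$. Such a $g$ is also birational onto its image, since a map $\PP^1\to\PP^1$ of degree greater than one ramifies. Thus $\M(b_\bullet)$ consists of the nondegenerate unramified maps $f$ of degree $e$ with $K_f\cong\bigoplus\OO(-b_i)$.

\subsection{Adding a coordinate}
Following Sacchiero, we lift a curve to the cone over it.

\begin{lemma}\label{lem-cone}
Let $g$ be a nondegenerate map, unramified outside $st=0$, with $K_g\cong\bigoplus\OO(-b_i)$. Suppose that $b\geq\ram(g)+4$ and $b\geq b_i-1$ for all $i$. Then there are forms $p,h$ such that $f=(pg,h)$ is a nondegenerate map, unramified outside $st=0$, with
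$$K_f\cong K_g\oplus\OO(-b)\qquad\text{and}\qquad\ram(f)\leq\min(1,b-4).$$
\end{lemma}
\begin{proof}
Write $b-\ram(g)=2\ell-\epsilon$ with $\epsilon\in\{0,1\}$. Then $\ell\geq2+\epsilon$ and $\epsilon\leq b-4$. Choose $p=s^{1+\epsilon}t\,p_0$ of degree $\ell$, with $p_0$ squarefree and prime to $st$. Choose $h$ of degree $\ell+\deg g$ prime to $p$. Then $f$ is a nondegenerate map. Where $p\neq0$, it projects to $g$ and so is unramified. At a zero of $p$ of multiplicity $u$, it is given in affine coordinates by $(p/h)g$, so its differential vanishes to order $u-1$. Hence $f$ ramifies at most at $s=0$, and $\ram(f)=\epsilon$.

A local section of $K_g$ annihilates $g$ and its partials, hence also the partials of $pg$. So $K_g$ is a subbundle of $K_f$. By \eqref{eq-degree}, the quotient is a line bundle of degree $-(2\ell-\epsilon+\ram(g))=-b$. The extension splits because $H^1(\OO(b-b_i))=0$ for all $i$.
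\end{proof}

\section{Monomial curves}\label{sec-monomial}

Let $\delta_1,\dots,\delta_m$ be positive integers, $m\geq2$, and put $c_i=\delta_1+\dots+\delta_i$ and $c=c_m$. The \emph{monomial map with gaps} $\delta_1,\dots,\delta_m$ is
$$g=(s^c,\ s^{c-c_1}t^{c_1},\ \dots,\ s^{c-c_{m-1}}t^{c_{m-1}},\ t^c).$$
Let $v_0,\dots,v_m$ be the standard basis vectors and put $\beta_i=\delta_i+\delta_{i+1}$. Define
\begin{align*}
\sigma_i&=t^{\delta_i}v_{i-1}-s^{\delta_i}v_i&&(1\leq i\leq m),\\
R_i&=\delta_{i+1}t^{\beta_i}v_{i-1}-\beta_is^{\delta_i}t^{\delta_{i+1}}v_i+\delta_is^{\beta_i}v_{i+1}&&(1\leq i<m).
\end{align*}
The $\sigma_i$ are syzygies of $g$, and
\begin{equation}\label{eq-partials}
\partial_tR_i=\beta_i\delta_{i+1}t^{\delta_{i+1}-1}\sigma_i,\qquad
\partial_sR_i=-\beta_i\delta_is^{\delta_i-1}\sigma_{i+1}.
\end{equation}

\begin{lemma}\label{lem-monomial}
The $R_i$ are linearly independent at every point of $\PP^1$, and $K_g\cong\bigoplus_{i=1}^{m-1}\OO(-\beta_i)$. The map $g$ is unramified outside $st=0$, and $\ram(g)=\delta_1+\delta_m-2$.
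\end{lemma}
\begin{proof}
Where $t\neq0$, the first nonzero entries of the $R_i$ occupy distinct positions. Where $s\neq0$, the last nonzero entries do. So the $R_i$ span a subbundle of rank $m-1$. It lies in $K_g$ by \eqref{eq-partials} and Lemma \ref{lem-dual}, and therefore equals $K_g$. The ramification is read off from the affine expression $(t^{c_1},\dots,t^{c_m})$ and its analogue in the other chart.
\end{proof}

\section{Separating the components}\label{sec-components}

In this section we prove the main theorem. Set
$$D=k(d-2)+2\qquad\text{and}\qquad w=D-d+1=(k-1)(d-2)+1.$$

\begin{theorem}\label{thm-main}
Let $d,k\geq2$, $n\geq3k-1$ and $e\geq nD-k-1$. If $n=3k-1$ and $d>2$, assume that $k$ is even. Then $M=\M(b_\bullet(d^k))$ has at least $k$ irreducible components.
\end{theorem}

We keep these hypotheses throughout the section. The bound on $e$ gives
$$2e-2-dk-2D(n-1-k)\geq(2k+1)(D-2)\geq0,$$
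so $q\geq2D\geq2d$. In particular, for every $f\in M$ the space $W_f$ of relations of degree $d$ has dimension exactly $k$. Evaluating at $(s,t)=(1,1)$, we define two functions on $M$:
\begin{align*}
\mu(f)&=\dim\operatorname{span}\{\partial_sa(1,1),\ \partial_ta(1,1):a\in W_f\},\\
\nu(f)&=\min\bigl(2k,\ \lfloor\dim\Syz_{D-1}(f)/w\rfloor\bigr).
\end{align*}

\begin{lemma}\label{lem-compare}
The function $\mu$ is lower semicontinuous, $\nu$ is upper semicontinuous, and $\mu\leq\nu$.
\end{lemma}
\begin{proof}
Both $W_f$ and $\Syz_{D-1}(f)$ are kernels of matrices depending linearly on $f$. Hence $\nu$ is upper semicontinuous. The $W_f$ have constant dimension, so they form a vector bundle on $M$. Locally, then, $\mu$ is the rank of a matrix of regular functions with $2k$ rows. Thus $\mu$ is lower semicontinuous and at most $2k$.

By Lemma \ref{lem-dual}, $f$ has $\mu(f)$ syzygies of degree $d-1$ which are independent at $(1,1)$, and hence independent over the polynomial ring. Multiplying them by the $w$ monomials of degree $D-d$ gives $\dim\Syz_{D-1}(f)\geq w\,\mu(f)$.
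\end{proof}

\begin{proposition}\label{prop-examples}
For each $1\leq j\leq k$, there is an $f\in M$ with $\mu(f)=\nu(f)=k+j$.
\end{proposition}
\begin{proof}
We construct one curve in $M$ whose degree $d$ relations form $j$ chains. We then pass to a general curve with the same relations.

\smallskip\noindent\emph{Step 1: A curve with the required normal bundle.}
Call the $n-1-k\geq2k-2$ entries $q$ and $q+1$ of $b_\bullet(d^k)$ \emph{large}. Select $j-1$ disjoint pairs $(x_1,x_1),\dots,(x_{j-1},x_{j-1})$ of equal large entries. If $n-1-k\geq2j-1$, this is possible because two of any three large entries agree, and at least one large entry is left over. Otherwise $j=k$ and $n=3k-1$, which we call the \emph{boundary case}. There $dk$ is even, so $r=2e-2-dk-q(2k-2)$ is even and the large entries pair off exactly.

Put $m=k+2j-1$ and
$$(\beta_1,\dots,\beta_{m-1})=(\underbrace{d,\dots,d}_{k-j+1},\ x_1,x_1,d,\ x_2,x_2,d,\ \dots,\ x_{j-1},x_{j-1},d).$$
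Let $\delta_1=1$ in the boundary case and $\delta_1=d-1$ otherwise, and set $\delta_{i+1}=\beta_i-\delta_i$. Each entry $d$ interchanges the values $1$ and $d-1$. Each pair $x,x$ takes $\delta$ to $x-\delta>0$ and back to $\delta$. So all the $\delta_i$ are positive. Let
$$J=\{i:\beta_i=d\},\qquad I=J\cup(J+1).$$
The set $I$ consists of one run of $k-j+2$ consecutive indices followed by $j-1$ runs of two. Thus $|I|=k+j$, and $\delta_i\in\{1,d-1\}$ for $i\in I$. Let $g$ be the monomial map with gaps $\delta_1,\dots,\delta_m$. We apply Lemma \ref{lem-monomial} to $g$.

In the boundary case, $m=n$, and $\delta_m=1$ because $k$ is even or $d=2$. So $g$ is unramified, and we put $F=g$. Otherwise $\ram(g)\leq2d-4\leq q-4$, and we apply Lemma \ref{lem-cone} once for each leftover large entry, in nondecreasing order. The conclusion of each application supplies the hypotheses of the next. We obtain $F=(pg,h_1,\dots,h_{n-m})$ with $\ram(F)\leq1$.

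In both cases $K_F\cong\bigoplus\OO(-b_i)$, where $b_\bullet=b_\bullet(d^k)$. By \eqref{eq-degree} we have $2\deg F-\ram(F)=2e$. Hence $\ram(F)=0$ and $\deg F=e$, that is, $F\in M$.

\smallskip\noindent\emph{Step 2: The value of $\mu$.}
Extend the tuples $\sigma_i$ and $R_i$ of $g$ by zeros to length $n+1$, and consider the vector space
$$L=\{f\in S_e^{n+1}:\sigma_i\cdot f=0\text{ for all }i\in I\}.$$
It contains $F$. By \eqref{eq-partials} and Lemma \ref{lem-dual}, the $R_i$ with $i\in J$ are relations of every $f\in L$. They span a fixed subbundle $A\cong\OO(-d)^k$ of $\OO^{n+1}$. They form a basis of $W_F$, so $A$ is the summand $\OO(-d)^k$ of $K_F$, and $K_F/A$ is balanced, with summands $\OO(-q)$ and $\OO(-q-1)$.

The nondegenerate unramified maps form an open subset of $L$, over which the $K_f/A$ form a family of vector bundles. Being balanced is an open condition, so $K_f/A\cong K_F/A$ for general $f\in L$. Since $q>d$, we have $\Ext^1(K_f/A,A)=0$. Therefore a general $f\in L$ lies in $M$, and the $R_i$ with $i\in J$ are a basis of $W_f$. By \eqref{eq-partials}, their partials at $(1,1)$ span the same space as the independent vectors $v_{i-1}-v_i$ with $i\in I$. Hence $\mu(f)=k+j$.

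\smallskip\noindent\emph{Step 3: The value of $\nu$.}
By Lemma \ref{lem-compare}, it remains to show that $\nu(f)\leq k+j$ for general $f\in L$. This is trivial for $j=k$, so let $j<k$. By semicontinuity on $L$, it suffices to find one tuple $\varphi\in L$ with $\dim\Syz_{D-1}(\varphi)<(k+j+1)w$. It does not matter whether $\varphi$ lies in $M$.

Take the monomial map to $\PP^n$ whose $i$th gap is $\delta_i$ for $i\in I$ and $D$ for $i\notin I$. Since $\delta_i\leq d-1<D$ for $i\in I$, its degree $c'$ is at most $nD-|I|\leq e$. Multiply it by $s^{e-c'}$ to get $\varphi\in L$. No gap exceeds $D$, so the products of the entries of $\varphi$ with the monomials of degree $D-1$ are exactly the monomials of degree $e+D-1$ with $t$-exponent $0,1,\dots,c'+D-1$. Consequently,
$$\dim\Syz_{D-1}(\varphi)=(n+1)D-(c'+D)=\sum_{i\in I}(D-\delta_i).$$
A term of this sum equals $w$ if $\delta_i=d-1$, and $w+d-2$ otherwise. In each run of $I$ the gaps alternate between $d-1$ and $1$. The first run starts with $d-1$, and the others have length two. So at most $\lfloor(k+j)/2\rfloor\leq k-1$ terms exceed $w$, and
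\[
\dim\Syz_{D-1}(\varphi)\leq(k+j)w+(k-1)(d-2)<(k+j+1)w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $1\leq j\leq k$, let
$$U_j=\{f\in M:\mu(f)\geq k+j\text{ and }\nu(f)\leq k+j\}.$$
By Lemma \ref{lem-compare}, $U_j$ is open and $\mu=k+j$ on it. So the $U_j$ are pairwise disjoint, and they are nonempty by Proposition \ref{prop-examples}. An irreducible component of $M$ meets at most one of them.
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Two cubic relations in $\PP^5$}
Take $d=3$, $k=2$ and $n=5$, so that $D=4$ and $w=2$. The theorem applies for $e\geq17$, whereas (A) requires $e\geq48$. For $e=17$ the sequence $b_\bullet$ is $(3,3,13,13)$. The monomial curve with gaps $1,2,11,2,1$ has $\mu=4$. For $j=1$, the space $L$ consists of the tuples
$$(ps^5,\ ps^3t^2,\ ps^2t^3,\ pt^5,\ h_1,\ h_2),\qquad p\in S_{12},\quad h_1,h_2\in S_{17}.$$
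A general one has at most $7$ independent cubic syzygies, while every curve with $\mu=4$ has at least $8$. So it is not a limit of curves with $\mu=4$.

\subsection{Conic relations}
For $d=k=2$ our bound is $e\geq2n-3$, the same as in the classification of the components of $\M(b_\bullet(2^2))$ in \cite[Theorem 4.3]{CR}. For $d=2$, $k=3$ and $n=8$, we get at least three components as soon as $e\geq12$, whereas (B) requires $e>30$. Here the bound cannot be lowered: $e=11$ is the example of Alzati and Re \cite{AR}, who show that it has exactly two components.

\begin{thebibliography}{9}

\bibitem{AR} A. Alzati and R. Re, \emph{Irreducible components of Hilbert schemes of rational curves with given normal bundle}, Algebr. Geom. \textbf{4} (2017), no.~1; arXiv:1502.02521.

\bibitem{ART} A. Alzati, R. Re and A. Tortora, \emph{An algorithm for determining the normal bundle of rational monomial curves}, Rend. Circ. Mat. Palermo (2) \textbf{67} (2018), 291--306.

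\bibitem{CLV} I. Coskun, E. Larson and I. Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem{CR} I. Coskun and E. Riedl, \emph{Normal bundles of rational curves in projective space}, Math. Z. \textbf{288} (2018), 803--827. Statement numbers refer to arXiv:1607.06149.

\bibitem{EV1} D. Eisenbud and A. Van de Ven, \emph{On the normal bundles of smooth rational space curves}, Math. Ann. \textbf{256} (1981), 453--463.

\bibitem{EV2} D. Eisenbud and A. Van de Ven, \emph{On the variety of smooth rational space curves with given degree and normal bundle}, Invent. Math. \textbf{67} (1982), 89--100.

\bibitem{GS} F. Ghione and G. Sacchiero, \emph{Normal bundles of rational curves in $\PP^3$}, Manuscripta Math. \textbf{33} (1980), 111--128.

\bibitem{Sacchiero} G. Sacchiero, \emph{Fibrati normali di curve razionali dello spazio proiettivo}, Ann. Univ. Ferrara Sez. VII \textbf{26} (1980), 33--40.

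\end{thebibliography}

\end{document}
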